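\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ev}{ev}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}

\title[Cup products on mapping tori]{Cup products on mapping tori and lines on the cubic 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
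Smith and Ward recently found infinitely many cohomologous, deformation
equivalent, pairwise non-isotopic symplectic forms on the product of a
2-sphere and a cubic 3-fold. We give a short proof of their theorem, in which
the forms are distinguished by a cup product on a mapping torus. Beyond the
basic theory of holomorphic spheres, it uses the Leray--Hirsch theorem, the
Betti numbers of the cubic, and the existence of a line through each of its
points. The argument extends to their higher-dimensional examples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When can a path of symplectic forms with cohomologous endpoints be replaced by
one along which the cohomology class is constant? Call two symplectic forms on
a closed manifold \emph{deformation equivalent} if some path of symplectic
forms joins them, and \emph{isotopic} if the path can be taken in a single
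cohomology class. By Moser's theorem, the second condition says that the forms
differ by a diffeomorphism isotopic to the identity.

McDuff \cite{McDuff} showed that the two relations differ for cohomologous
forms on $S^2\times S^2\times T^2$, using a Hopf invariant attached to a family
of holomorphic spheres. Smith and Ward \cite{SW} have now found simply-connected
monotone examples. Let $Y\subset\CP^4$ be any smooth cubic 3-fold, and give
$X=\CP^1\times Y$ its monotone product form $\omega$.

\begin{thm}[Smith--Ward]\label{thm:main}
The class $[\omega]$ contains symplectic forms $\omega_k$, $k\in\bZ$, each
deformation equivalent to $\omega_0=\omega$, no two of which are isotopic.
\end{thm}

One takes $\omega_k=(f^k)^*\omega$, where $f(z,y)=(g(y)z,y)$ for a map
$g\colon Y\to SU(2)$ which is non-zero on rational $H^3$. The substance of
Theorem \ref{thm:main} is then the last clause of the following result, also
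from \cite{SW}.

\begin{thm}[Smith--Ward]\label{thm:Torelli}
The diffeomorphism $f$ induces the identity on $H^*(X;\bZ)$ and fixes the
product complex structure up to homotopy of almost complex structures. For
$k\neq0$, the map $f^k$ is not homotopic to a symplectomorphism of
$(X,\omega)$.
\end{thm}

The proof in \cite{SW} constructs a cohomology class on the homotopy quotient
of $\operatorname{Map}(S^2,S^2)$ by $SO(3)$, using Sullivan models, and builds
from it a characteristic number of the moduli space of lines. The effect of $f$
on this number is computed, and shown to be non-zero by the Abel--Jacobi theorem
and Hodge theory on the Fano surface of $Y$.

This note gives a proof which needs none of those steps. Let $b$ and $h$ be the
hyperplane classes of $\CP^1$ and $Y$. The mapping torus of $f^k$ is the
projectivisation of a rank two bundle over $S^1\times Y$, and for $k\ne0$ the
classes extend to it with
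\begin{equation}\label{eqn:key}
b^2\neq0,\qquad b^2h=0.
\end{equation}
Indeed $-b^2$ is the second Chern class of the bundle, and $H^5(Y)=0$. If $f^k$
were homotopic to a symplectomorphism, the lines on $Y$ would persist around
the mapping torus, and sweep out an $S^2$-bundle mapping to it with non-zero
degree. On that $S^2$-bundle, $b$ is pulled back from the base and $h$ has
degree one on the fibres. By Leray--Hirsch, multiplication by $h$ kills no
non-zero class from the base, which contradicts \eqref{eqn:key}.

The closest antecedent of this argument is Seidel's paper \cite{Seidel}. He
showed that certain projective bundles over $S^d\times\CP^m$, with $d$ even,
are not symplectic fibrations over $S^d$ with monotone or standard integral
product fibre, because their cohomology rings are incompatible with the
parametrised Gromov--Witten invariant of a minimal-area class. We follow that
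strategy over the circle, with Leray--Hirsch on the universal curve in place of
his deformed quantum product. For parametrised invariants in general see
L\^e--Ono \cite{LO}, and for their use on mapping tori see Rubin-Blaier
\cite{RB}. The diffeomorphism $f$, the check that lines are regular, and the
deformation between the forms are taken from \cite{SW}; we include their
proofs, and assume no result of that paper. Its statements on higher homotopy
groups and on holomorphic projections are not treated here.

Cohomology has rational coefficients unless others are shown.

\medskip
\noindent\emph{\textbf{AI declaration.}} This note was written by an AI
language model.

\section{Mapping-torus evaluations}\label{sec:tori}

\subsection{Families of minimal-area spheres}

In this section $(X,\omega)$ is any closed connected symplectic manifold with
$[\omega]$ integral, and $A\in H_2(X;\bZ)$ has area $1$. For an $\omega$-tame
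almost complex structure $J$, write $\cM_A(J)$ for the space of unparametrised
$J$-holomorphic spheres in class $A$, write $\cE_A(J)\to\cM_A(J)$ for the
universal curve, and $\ev_J\colon\cE_A(J)\to X$ for evaluation. Every
non-constant holomorphic sphere has area at least $1$, so spheres in class $A$
are simple and cannot bubble. The standard theory
\cite[\S\S3.1--3.3 and Chapter~5]{MS} therefore gives the following.

\begin{enumerate}
\item[(a)] If $J$ is regular for $A$, then $\cM_A(J)$ is a closed, canonically
oriented manifold of dimension $\dim X+2\langle c_1(X),A\rangle-6$, and
$\cE_A(J)$ is an oriented $S^2$-bundle over it.
\item[(b)] Any two regular structures $J_0,J_1$ are joined by a path of tame
structures $J_t$ such that $\bigcup_t\{t\}\times\cM_A(J_t)$ is a compact
oriented bordism between $\cM_A(J_0)$ and $\cM_A(J_1)$. The universal curves
form an oriented $S^2$-bundle over this bordism, with a smooth evaluation map
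to $[0,1]\times X$.
\item[(c)] An integrable $J$ is regular if $H^1(\CP^1,u^*TX)=0$ for every
holomorphic sphere $u$ in class $A$. In that case $\cE_A(J)$ is a complex
manifold, carrying its complex orientation, and $\ev_J$ is holomorphic.
\end{enumerate}

The mapping torus of a diffeomorphism $\phi$ is
\[
T_\phi=[0,1]\times X\,\big/\,(1,x)\sim(0,\phi(x)).
\]
We identify $X$ with the slice $t=0$, and so regard $A$ as a class in
$T_\phi$. Homotopic diffeomorphisms have mapping tori which are homotopy
equivalent relative to $X$.

\begin{lem}\label{lem:family}
Let $J_0$ be regular, and let $\phi$ be a symplectomorphism with $\phi_*A=A$.
There are an oriented $S^2$-bundle $\pi\colon\cE\to\cM$ over a closed oriented
manifold, and a smooth map $\ev\colon\cE\to T_\phi$, such that
\begin{enumerate}
\item[(i)] the image of every fibre of $\pi$ represents $A$;
\item[(ii)] over a neighbourhood $(-\varepsilon,\varepsilon)\times X$ of $X$,
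the map $\ev$ is $\id\times\ev_{J_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The structure $J_1=\phi^*J_0$ is $\omega$-tame, and $\phi$ is an isomorphism
$(X,J_1)\to(X,J_0)$ preserving $A$. Thus $J_1$ is regular, and
$u\mapsto\phi\circ u$ identifies $\cM_A(J_1)$ with $\cM_A(J_0)$, respecting
orientations and universal curves. Choose a path $J_t$ as in (b). Since its
endpoints are regular, we may reparametrise it to be constant near them. Glue
the two ends of the bordism, and of its universal curve, by
$(1,u)\sim(0,\phi\circ u)$. Evaluation $(t,u,z)\mapsto(t,u(z))$ descends to a
map to $T_\phi$ with the stated properties.
\end{proof}

\subsection{A cup-product obstruction}

\begin{lem}\label{lem:LH}
Let $\pi\colon\cE\to\cM$ be an oriented $S^2$-bundle over a closed manifold,
and let $b,h\in H^2(\cE)$ have degrees $0$ and $1$ respectively on every fibre.
If $b^mh=0$, then $b^m=0$.
\end{lem}

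\begin{proof}
By Leray--Hirsch, $H^*(\cE)$ is a free $H^*(\cM)$-module with basis $1,h$. The
coefficient of $h$ in $b$ is the degree of $b$ on the fibres, so
$b=\pi^*\beta$ for some $\beta$. Then $\pi^*(\beta^m)\,h=0$, and freeness gives
$\beta^m=0$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Suppose that, for some regular $J_0$, the map $\ev_{J_0}\colon\cE_A(J_0)\to X$
is a map of non-zero degree between manifolds of the same dimension. Let $f$ be
a diffeomorphism with $f_*A=A$, and suppose that $b,h\in H^2(T_f)$ satisfy
\begin{equation}\label{eqn:hypotheses}
\langle b,A\rangle=0,\qquad\langle h,A\rangle=1,\qquad b^2\neq0,\qquad b^2h=0.
\end{equation}
Then $f$ is not homotopic to a symplectomorphism.
\end{prop}

\begin{proof}
If $f$ is homotopic to a symplectomorphism $\phi$, then $\phi_*A=A$, and
$T_\phi$ also carries classes satisfying \eqref{eqn:hypotheses}. Take
$\ev\colon\cE\to T_\phi$ from Lemma \ref{lem:family}. By (ii) it has non-zero
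degree, so $\ev^*$ is injective by Poincar\'e duality. By (i), Lemma
\ref{lem:LH} applies to $\ev^*b$ and $\ev^*h$, and gives $\ev^*(b^2)=0$. Hence
$b^2=0$, a contradiction.
\end{proof}

\section{The main example}\label{sec:example}

\subsection{Lines on the cubic}

Return to $X=\CP^1\times Y$, with $Y$ a smooth cubic 3-fold. We use the
classical facts that $H_2(Y;\bZ)\cong\bZ$ is generated by the class of a line,
that $c_1(Y)=2h$, and that
\[
\dim H^3(Y)=10,\qquad H^5(Y)=0;
\]
see \cite[Chapter~1]{Huybrechts}. Scale the monotone form so that
$\omega=\omega_S+\omega_Y$, where the summands are the Fubini--Study forms
giving area $1$ to $\CP^1$ and to a line in $Y$. Let $A$ be the class of
$\{z\}\times L$ for a line $L\subset Y$, and let $J_0$ be the product complex
structure.

\begin{lem}\label{lem:lines}
The structure $J_0$ is regular for $A$, and $\ev_{J_0}\colon\cE_A(J_0)\to X$ is
a map of positive degree between $8$-manifolds.
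\end{lem}

\begin{proof}
A holomorphic sphere $u$ in class $A$ has degree $0$ in $\CP^1$ and degree $1$
in $Y$, so it parametrises some $\{z\}\times L$. The normal bundle $N_{L/Y}$
has rank $2$ and degree $0$, so is $\cO(a)\oplus\cO(-a)$ with $a\geq0$. It
embeds in $N_{L/\CP^4}=\cO(1)^{\oplus3}$, so $a\leq1$. Thus $u^*TX$ is an
iterated extension of the line bundles $\cO$, $\cO(2)$ and $\cO(\pm a)$, all of
which have $H^1=0$. By (c), $J_0$ is regular, and by (a),
$\dim\cE_A(J_0)=8+4-6+2=8$.

Given $y\in Y$, choose coordinates with $y=[1:0:0:0:0]$. The equation of $Y$
becomes
\[
x_0^2P_1+x_0P_2+P_3=0,
\]
with $P_i$ homogeneous of degree $i$ in $x_1,\dots,x_4$. The three forms $P_i$
have a common zero in $\CP^3$, and the line joining it to $y$ lies on $Y$.
Therefore $\ev_{J_0}$ is onto. As it is holomorphic, every preimage of a
regular value counts positively, so the degree is positive.
\end{proof}

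\subsection{Family twists}

Let $\sigma$ be a generator of $H^3(SU(2);\bZ)$.

\begin{lem}\label{lem:g}
There is a smooth map $g\colon Y\to SU(2)$ such that $\eta=g^*\sigma$ is
non-zero in $H^3(Y)$.
\end{lem}

\begin{proof}
Fix a cell structure on $Y$. An integral cellular $3$-cocycle which is non-zero
in $H^3(Y)$ defines a map from the $4$-skeleton to $SU(2)=S^3$. The
obstructions to extending it over the $5$-cells, and then the $6$-cells, lie in
$\pi_4(S^3)$ and $\pi_5(S^3)$, which have order two. Replacing a map to $SU(2)$
by its pointwise square doubles both the obstructions and the pullback of
$\sigma$. So after squaring at most twice the map extends to $Y$, and we take a
smooth approximation.
\end{proof}

\begin{defn}\label{defn:twist}
The \emph{twist} along $g$ is the diffeomorphism $f(z,y)=(g(y)z,y)$ of $X$.
\end{defn}

\begin{lem}\label{lem:ring}
The map $f$ acts trivially on $H^*(X;\bZ)$ and fixes $A$. For $k\neq0$, the
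mapping torus of $f^k$ carries classes $b,h$ satisfying
\eqref{eqn:hypotheses}.
\end{lem}

\begin{proof}
Consider the rank two bundle over $S^1\times SU(2)$ given by
\[
W=[0,1]\times SU(2)\times\bC^2\,\big/\,(1,w,v)\sim(0,w,wv),
\]
and let $\theta$ generate $H^1(S^1;\bZ)$. We have $c_1(W)=0$, since the base
has no $H^2$. The section $te_1+(1-t)we_1$, where $e_1=(1,0)$, vanishes only at
$(t,w)=(\frac12,-1)$, and does so transversely. Hence $c_2(W)=\pm\theta\sigma$.

Let $V_k\to S^1\times Y$ be the pullback of $W$ under
$(t,y)\mapsto(t,g(y)^k)$. The $k$-th power map of $SU(2)$ has degree $k$, so
\[
c_1(V_k)=0,\qquad c_2(V_k)=\pm k\,\theta\eta.
\]
Comparing definitions, $T_{f^k}=\bP(V_k)$. Put $b=c_1(\cO_{\bP(V_k)}(1))$, and
pull back $h$ from $Y$. These classes restrict to the two hyperplane classes on
$X$, so $\langle b,A\rangle=0$ and $\langle h,A\rangle=1$. By the projective
bundle theorem, $H^*(S^1\times Y)$ injects into $H^*(T_{f^k})$, and
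\[
b^2=-c_2(V_k)=\mp k\,\theta\eta.
\]
This is non-zero when $k\neq0$, whereas $b^2h=0$ because
$\eta h\in H^5(Y)=0$.

Finally, $H^*(X;\bZ)$ is generated by $b$ and $H^*(Y;\bZ)$. These classes
extend over $T_f$, so $f$ fixes them. As $H_2(X;\bZ)$ is torsion-free, $f$ also
fixes $A$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Non-isotopic forms}

Put $\omega_k=(f^k)^*\omega$. By Lemma \ref{lem:ring}, these forms are
cohomologous.

\begin{cor}\label{cor:distinct}
No non-zero power of $f$ is homotopic to a symplectomorphism of $(X,\omega)$,
and the forms $\omega_k$ are pairwise non-isotopic.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:obstruction}, whose hypotheses are
Lemmas \ref{lem:lines} and \ref{lem:ring}. If $\psi^*\omega_k=\omega_l$ with
$\psi$ isotopic to the identity, then $f^k\psi f^{-l}$ preserves $\omega$ and
is isotopic to $f^{k-l}$. Hence $k=l$.
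\end{proof}

What remains is an instance of Thurston's trick \cite{Thurston}, as in
\cite{SW}.

\begin{prop}\label{prop:deformation}
Each $\omega_k$ is deformation equivalent to $\omega$.
\end{prop}

\begin{proof}
The closed forms $\alpha_s=(1-s)\omega+s\omega_k$, $s\in[0,1]$, all restrict to
$\omega_S$ on each sphere $\CP^1\times\{y\}$, since $SU(2)$ preserves
$\omega_S$. Therefore
\[
(\alpha_s+K\omega_Y)^4=4K^3\,\omega_S\wedge\omega_Y^3+O(K^2)
\]
uniformly on $[0,1]\times X$, and we can fix $K>0$ for which all the
$\alpha_s+K\omega_Y$ are symplectic. For every $\lambda\geq0$, both
$\omega+\lambda\omega_Y$ and
$\omega_k+\lambda\omega_Y=(f^k)^*(\omega+\lambda\omega_Y)$ are symplectic too.
So the polygonal path with vertices
\[
\omega,\qquad\omega+K\omega_Y,\qquad\omega_k+K\omega_Y,\qquad\omega_k
\]
consists of symplectic forms.
\end{proof}

Corollary \ref{cor:distinct} and Proposition \ref{prop:deformation} prove
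Theorem \ref{thm:main}. A path of symplectic forms from $\omega$ to $\omega_1$
lifts to a path of tame almost complex structures from $J_0$ to $f^*J_0$.
Together with Lemma \ref{lem:ring} and Corollary \ref{cor:distinct}, this
proves Theorem \ref{thm:Torelli}.

\begin{rmk}
The same proof applies on McDuff's manifold. Take $Y=S^2\times T^2$ with both
factors of area $1$, let $A$ be the class of the sphere in $Y$, and let $h$ be
pulled back from the generator of $H^2(S^2;\bZ)$. Let $g$ be the projection to
$S^2\times S^1$ followed by a degree one map to $SU(2)$. Then $J_0$ is regular,
$\ev_{J_0}$ is a diffeomorphism, and $\eta h=0$ because $\eta$ is divisible by
$h$.
\end{rmk}

\subsection{Higher dimensions}

For completeness we also recover the higher-dimensional examples of \cite{SW}.
Nothing above depends on this subsection.

\begin{prop}
Let $j\geq1$, and let $Y\subset\CP^{2j+2}$ be a smooth hypersurface of degree
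$j+2$. The conclusions of Theorems \ref{thm:main} and \ref{thm:Torelli} hold
for $X=\CP^j\times Y$, its monotone product form, and a twist $f$ along a
suitable map $g\colon Y\to U(j+1)$.
\end{prop}

\begin{proof}
Normalise $\omega$ and define $A$ and $J_0$ as before. We establish the
analogues of Lemmas \ref{lem:ring} and \ref{lem:lines}.

\emph{The twist.} Here $H^{2j+1}(Y)$ has dimension
$((j+1)^{2j+3}-(j+1))/(j+2)>0$, while $H^{2j+3}(Y)=0$
\cite[Chapter~1]{Huybrechts}. By Serre \cite{Serre}, any integral class of odd
degree $n$ on a finite complex has a non-zero multiple which is pulled back
from $S^n$. So there is a smooth $\nu\colon Y\to S^{2j+1}$ pulling back the
generator to some $\eta\neq0$. By Bott \cite{Bott}, $S^{2j+2}$ carries a rank
$j+1$ bundle with top Chern number $\pm j!$. Let
$\iota\colon S^{2j+1}\to U(j+1)$ be a smooth based clutching map for it, and
put $g=\iota\circ\nu$.

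The pointwise power $\iota^k$ represents $k[\iota]$. Hence
$T_{f^k}=\bP(V_k)$, where $V_k$ is pulled back along
$S^1\times Y\to S^1\wedge S^{2j+1}$ from a bundle with top Chern number
$\pm k\,j!$. Its lower Chern classes vanish, so for $k\neq0$
\begin{equation}\label{eqn:higher}
b^{j+1}=\pm k\,j!\,\theta\eta\neq0,\qquad b^{j+1}h=0.
\end{equation}
As in Lemma \ref{lem:ring}, $f$ acts trivially on integral cohomology.

\emph{The lines.} Smooth hypersurfaces of the same degree are symplectomorphic,
by the theorems of Ehresmann and Moser, so we may take $Y$ general. Its scheme
of lines is then smooth of dimension $3j-1$ \cite[Theorem~V.4.3]{Kollar}. The
tangent space at $L$ is $H^0(N_{L/Y})$, and $\chi(N_{L/Y})=3j-1$. So
$H^1(N_{L/Y})=0$ for all $L$, and $J_0$ is regular.

The lines through a point $y$ are cut out by $j+2\leq2j+1$ equations in
$\CP^{2j+1}$, so $\ev_{J_0}$ is onto. Its fibre $Z$ over a regular value
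$(z,y)$ is thus a non-empty compact complex manifold of dimension $j-1$. Taking
tangent directions gives a holomorphic injection $Z\to\bP(T_yY)$, under which
the tautological line bundle pulls back to the vertical tangent bundle of the
universal curve.

Now suppose that $f^k$, with $k\neq0$, is homotopic to a symplectomorphism
$\phi$. Take $\ev\colon\cE\to T_\phi$ from Lemma \ref{lem:family}, and let
$-\gamma\in H^2(\cE)$ be the Euler class of the vertical tangent bundle of
$\pi$. By (ii), $Z$ is a regular fibre of $\ev$, and we have just seen that
$\gamma|_Z$ is the pullback of the hyperplane class of $\bP(T_yY)$. Hence
$d=\int_Z\gamma^{j-1}>0$, and
\[
\int_{\cE}\gamma^{j-1}\ev^*x=\pm d\int_{T_\phi}x
\]
for every top-degree class $x$. By Poincar\'e duality $\ev^*$ is injective, and
Lemma \ref{lem:LH} with $m=j+1$ contradicts \eqref{eqn:higher}.

The rest is unchanged, except that the leading term in the proof of Proposition
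\ref{prop:deformation} is now a positive multiple of
$K^{2j+1}\omega_S^j\wedge\omega_Y^{2j+1}$, where $\omega_S$ is the form on
$\CP^j$.
\end{proof}

\end{document}
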